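# A short proof that an extendible cardinal can survive a forcing that is not small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Usuba, Goldberg proved that if there is a proper class of indestructibly $\Sigma_2$-correct cardinals, then every extendible cardinal is preserved by some set forcing that is not small. We give a one-page proof under the same hypothesis. It uses no ultrafilters, Mitchell order or singular cardinal arithmetic, and it does not construct a generic filter. We lift an arbitrary extendibility embedding in a further, highly closed extension, and reflect a single $\Sigma_2$ statement back to $V$.

## 1. Introduction

A *ground* is an inner model of ZFC over which the universe is a set forcing extension. Usuba [6] proved that if there is an extendible cardinal, then there is a least ground. He asked:

> If $\kappa$ is extendible in a set forcing extension $W$ of $V$, must $W$ be an extension of $V$ by a forcing of size less than $\kappa$?

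Goldberg [3, 4] showed that the answer is independent of ZFC. Following [3], call a cardinal $\lambda$ *indestructibly $\Sigma_2$-correct* if $V_\lambda\prec_{\Sigma_2}V[H]$ for every $\lambda$-directed closed forcing extension $V[H]$, including $V$ itself. The main theorem of [3] is the following.

**Theorem 1 (Goldberg).** *Suppose that $\kappa$ is extendible and that there is a proper class of indestructibly $\Sigma_2$-correct cardinals. Then $\kappa$ is extendible in a set forcing extension $V[G]$ that is not an extension of $V$ by any forcing of size less than $\kappa$. Hence the answer to Usuba's question is no.*

The statement in [3] leaves the extendible cardinal implicit, and the proof there assumes it. The consistency of the hypothesis is a separate result [3, §3.2], which we neither use nor reprove.

### The previous proof

The proof in [3, §3.1] uses an Easton product of Cohen forcings. It rests on four ingredients:

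1. A characterization of extendibility by normal fine measures on $P_\kappa(\lambda)$ that concentrate on sets of $\Sigma_2$-correct order type, with a variant for indestructible correctness. The characterization was found independently and earlier by Bagaria; see also [1].
2. The wellfoundedness of the Mitchell order. A minimal measure is used to make the tail of the image forcing highly closed.
3. Solovay's theorem that the Singular Cardinals Hypothesis holds above a supercompact cardinal. It supplies indestructibly $\Sigma_2$-correct cardinals $\lambda$ with $2^\lambda=\lambda^+$.
4. A count of dense sets, which yields in $V$ a generic filter over the ultrapower. The ultrapower embedding is then lifted, and a new measure is derived from it.

Zhang's recent proof of a related theorem [7, §4] also works with these measures and with generics built by counting. The proof in [3] is the simplest earlier proof of Theorem 1 that I know. My comparison is with that text, since I have not been able to consult the body of the later paper [4].

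### What is new

We prove Theorem 1 without any of these four ingredients. There are two changes.

First, we force a generic filter $H$ for the tail instead of building one. This is enough because "$\mathbb P$ forces that $\kappa$ is $\eta$-extendible" is a $\Sigma_2$ statement. Once it holds in $V[H]$, indestructible correctness says that it already holds in $V$. Goldberg also uses the $\Sigma_2$ form of $\eta$-extendibility, in his proof of the characterization (1). Applying it directly to the forcing relation removes (1), (3) and (4).

Second, we use a pared-down form of Woodin's fast function forcing (see [5, §1], where its factorization is also explained). A single condition makes the tail as closed as we need, so any extendibility embedding will do. This removes (2).

Section 2 lists the textbook facts that we use, and Section 3 is the whole proof. Section 4 is an optional supplement showing that the argument also applies to a product of Cohen forcings.

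## 2. Conventions and standard facts

For $\eta>\kappa$, we say that $\kappa$ is *$\eta$-extendible* if for some $\theta$ there is an elementary embedding $j:V_\eta\to V_\theta$ with critical point $\kappa$ and $j(\kappa)>\eta$. It is *extendible* if this holds for all $\eta>\kappa$. A forcing is *$\lambda$-directed closed* if every directed set of fewer than $\lambda$ conditions has a lower bound. As usual, talk of generic filters over $V$ abbreviates statements about the forcing relation.

**(a) Embeddings of ranks.** Let $\lambda$ be a limit ordinal and let $j:V_\lambda\to V_{\lambda'}$ be elementary. Both structures compute power sets and inaccessibility correctly. So $j$ sends inaccessibles to inaccessibles, and it restricts to an elementary embedding $V_\eta\to V_{j(\eta)}$ for each $\eta<\lambda$. In particular, $\kappa$ is extendible as soon as it is $\eta$-extendible for arbitrarily large limit ordinals $\eta$. Also, since an extendible $\kappa$ is inaccessible, its images $j(\kappa)$ give arbitrarily large inaccessibles.

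**(b) Small forcing.** If $\eta$ is inaccessible and $G$ is generic for a forcing in $V_\eta$, then $V[G]_\eta=V_\eta[G]$.

**(c) Silver's lifting criterion** (see [2, §9]). Let $j:M\to N$ be an elementary embedding between transitive models of ZFC. Suppose that $G\subseteq\mathbb P$ is $M$-generic, $K\subseteq j(\mathbb P)$ is $N$-generic, and $j[G]\subseteq K$. Then $\tau^G\mapsto j(\tau)^K$ is an elementary embedding $M[G]\to N[K]$ extending $j$.

**(d) Complexity.** The statement "$\mathbb P$ forces that $\kappa$ is $\eta$-extendible" is equivalent in ZFC to a $\Sigma_2$ formula in $\mathbb P,\kappa,\eta$. Indeed, "$x=V_\alpha$" is $\Pi_1$, so $\eta$-extendibility has the form $\exists x\,\forall y\,\psi$ with $\psi$ bounded. By the maximum principle, this is forced if and only if there is a name $\sigma$ such that $\Vdash_{\mathbb P}\psi(\sigma,\tau,\check\kappa,\check\eta)$ for all names $\tau$. The forcing relation for bounded formulas is $\Delta_1$.

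## 3. Proof of Theorem 1

### The forcing

For a set $X$ of ordinals, let $\mathbb F(X)$ consist of the families $p$ of pairwise disjoint nonempty closed intervals $[\alpha,\beta]\subseteq X$ that satisfy the Easton condition:

> for every inaccessible $\delta$, fewer than $\delta$ members of $p$ begin below $\delta$.

Order $\mathbb F(X)$ by reverse inclusion. Our forcing is $\mathbb P=\mathbb F(\kappa)$. Since $\kappa$ is inaccessible, every condition in $\mathbb P$ belongs to $V_\kappa$.

### The forcing preserves the extendibility of $\kappa$

Fix an inaccessible $\eta>\kappa$. By (a), it suffices to prove that

$$\mathbb P\text{ forces that }\kappa\text{ is }\eta\text{-extendible.}\tag{$*$}$$

Choose an indestructibly $\Sigma_2$-correct $\lambda>\eta$, and any elementary $j:V_\lambda\to V_{\lambda'}$ with critical point $\kappa$ and $j(\kappa)>\lambda$. By (a), $j(\eta)$ is inaccessible and $j(\mathbb P)=\mathbb F(j(\kappa))$.

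*Factor.* Let $\mathbb Q=\mathbb F(\{\xi:\lambda<\xi<j(\kappa)\})$. The union of a directed set of at most $\lambda$ conditions in $\mathbb Q$ is a condition: the Easton condition is trivial for $\delta\le\lambda$, and it follows from the regularity of $\delta$ for $\delta>\lambda$. So $\mathbb Q$ is $\lambda^+$-directed closed.

An interval disjoint from $[\kappa,\lambda]$ lies wholly below $\kappa$ or wholly above $\lambda$. Hence

$$(p,q)\longmapsto p\cup\{[\kappa,\lambda]\}\cup q$$

is an isomorphism from $\mathbb P\times\mathbb Q$ onto the part of $j(\mathbb P)$ below the condition $\{[\kappa,\lambda]\}$.

*Lift.* Let $H\subseteq\mathbb Q$ be $V$-generic, and let $G\subseteq\mathbb P$ be any $V[H]$-generic filter. The image of $G\times H$ generates a $V$-generic filter $K\subseteq j(\mathbb P)$, and $V[K]=V[H][G]$. For $p\in G$ we have $j(p)=p\in K$. By (c), the restriction $j\restriction V_\eta$ extends in $V[K]$ to an elementary embedding

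$$j^*:V_\eta[G]\longrightarrow V_{j(\eta)}[K].$$

By (b), its codomain is $V[K]_{j(\eta)}$. By closure, $\mathbb Q$ adds no subsets of $V_\eta$, so $V[H]_\eta=V_\eta$ and $\eta$ is inaccessible in $V[H]$. Applying (b) in $V[H]$, we see that the domain of $j^*$ is $V[K]_\eta$. Thus $j^*$ witnesses that $\kappa$ is $\eta$-extendible in $V[H][G]$.

*Reflect.* Since $G$ was arbitrary, $(*)$ holds in $V[H]$. By (d), it is a $\Sigma_2$ statement about $\mathbb P,\kappa,\eta\in V_\lambda$. Since $V_\lambda\prec_{\Sigma_2}V[H]$ and $V_\lambda\prec_{\Sigma_2}V$, it holds in $V$.

### The extension is not small

Let $G\subseteq\mathbb P$ be $V$-generic. Then $A=\bigcup G$ is a family of pairwise disjoint intervals. Call a family of closed intervals in $\kappa$ *bounded* if its left endpoints are bounded in $\kappa$. By density, $A$ is unbounded.

On the other hand, no unbounded family $B\in V$ is a subset of $A$. Given $p\in\mathbb P$, pick $[\alpha,\beta]\in B$ lying above all members of $p$. Then $p\cup\{[\alpha,\beta+1]\}$ forces $[\alpha,\beta]\notin A$. So the conditions forcing $B\not\subseteq A$ are dense.

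Now suppose that $V[G]=V[g]$, where $g$ is $V$-generic for a forcing $\mathbb R$ of size less than $\kappa$. Take an $\mathbb R$-name $\dot A$ for $A$, and in $V$ define

$$B_r=\{I : I\text{ is a closed interval in }\kappa\text{ and } r\Vdash\check I\in\dot A\}\qquad(r\in\mathbb R).$$

Then $A=\bigcup_{r\in g}B_r$, so $B_r$ is bounded for each $r\in g$. Since $\kappa$ is regular in $V$ and $|\mathbb R|<\kappa$, the bounded families among the $B_r$ have a common bound below $\kappa$. Therefore $A$ is bounded, a contradiction. This proves Theorem 1. $\blacksquare$

**Remarks.** The proof uses the indestructibility of $\lambda$ only under $\lambda^+$-directed closed forcing.

Goldberg shows in [3, §2] that the theorem cannot be proved by the usual method of lifting the extendibility embeddings of $V$ inside $V[G]$. There is no conflict with our proof. The lift $j^*$ lives in $V[H][G]$, and reflection supplies only *some* witness in $V[G]$, which need not extend an embedding from $V$.

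## 4. Supplement: a product of Cohen forcings

This section is not needed for Theorem 1. It shows that, as in [3], the counterexample can be taken to be an Easton product of Cohen forcings. It also recovers Goldberg's conclusion that Usuba's theorem can fail in $V_\kappa$ for an extendible $\kappa$ [3, 4].

Let $S=\{\alpha<\kappa:\operatorname{cf}(\alpha)=\omega\text{ and }V_\alpha\prec V_\kappa\}$, an unbounded subset of $\kappa$. Let $\mathbb C$ be the Easton product of the forcings $\mathrm{Add}(\alpha^+,1)$ for $\alpha\in S$. Its conditions are partial functions $p$ on $S$ with $|\operatorname{dom}(p)\cap\delta|<\delta$ for all inaccessible $\delta$, so $\mathbb C\subseteq V_\kappa$.

**Proposition 2.** *Assume the hypothesis of Theorem 1, and let $G\subseteq\mathbb C$ be $V$-generic. Then $V[G]$ satisfies the conclusion of Theorem 1, and $V[G]_\kappa$ has no least ground.*

*Proof.* Take $\eta$, $\lambda$ and $j:V_\lambda\to V_{\lambda'}$ as in Section 3, now choosing $\lambda'$ as small as possible. Since $j(\kappa)<\lambda'$, the model $V_{j(\kappa)}$ satisfies that $\kappa$ is not $\lambda$-extendible. It does satisfy that $\kappa$ is $\gamma$-extendible whenever $\kappa<\gamma<\lambda$, because $V_\lambda\prec_{\Sigma_2}V$ provides witnesses in $V_\lambda$.

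So $\lambda$ is definable from $\kappa$ in $V_{j(\kappa)}$. Hence no $\alpha\in(\kappa,\lambda]$ has $V_\alpha\prec V_{j(\kappa)}$. Since also $\operatorname{cf}(\kappa)\neq\omega$, we get $j(S)\cap[\kappa,\lambda]=\varnothing$. It follows that $j(\mathbb C)\cong\mathbb C\times\mathbb Q$, where $\mathbb Q$ is $\lambda^+$-directed closed and $j(p)$ corresponds to $(p,\varnothing)$. The steps *Lift* and *Reflect* now apply word for word, so $\kappa$ is extendible in $V[G]$.

For $\alpha<\kappa$, split $G$ as $G_{<\alpha}\times G_{\ge\alpha}$. Since $\kappa$ is Mahlo, the Easton product $\mathbb C$ is $\kappa$-cc. By considering nice names, every $g\in V[G]$ that is a subset of some $\mathbb R\in V_\kappa$ belongs to some $V[G_{<\alpha}]$. No $V[G_{<\alpha}]$ includes $V[G]_\kappa$, since it omits the later Cohen sets. In particular, $V[G]$ is not an extension of $V$ by a forcing of size less than $\kappa$.

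Finally, suppose that $N$ is the least ground of $V[G]_\kappa$. By (b), each $V[G_{\ge\alpha}]_\kappa$ is a ground of $V[G]_\kappa$, so it includes $N$. By closure, for each $\gamma<\kappa$ we have $V[G_{\ge\alpha}]_\gamma=V_\gamma$ for all sufficiently large $\alpha<\kappa$. Thus $N\subseteq V_\kappa$. Write $V[G]_\kappa=N[g]$ with $g\subseteq\mathbb R\in N$. Then $g\in V[G_{<\alpha}]$ for some $\alpha<\kappa$, so $V[G]_\kappa\subseteq V[G_{<\alpha}]$, a contradiction. $\blacksquare$
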